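# An energy constrained construction of periodic instantons in the Weinberg–Salam model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Euclidean field equations of the bosonic sector of the Weinberg–Salam model on $\mathbb R^3\times\mathbb R$, for arbitrary mixing angle and Higgs mass. Let $E_*>0$ be the sphaleron energy, defined as the least energy of an odd static field. For each $E\in(0,E_*)$ we obtain a smooth time-dependent solution of energy $E$ which minimizes the tunnelling exponent among odd fields. This solution is periodic in time for all small $E$ and for almost all $E\in(0,E_*)$. This establishes the existence of the periodic instantons introduced by Khlebnikov, Rubakov and Tinyakov. No rotational symmetry is imposed.

## 1. Introduction

This paper concerns time-periodic solutions on $\mathbb R^4$ of the Euclidean electroweak equations

$$D_\mu F_{\mu\nu}=J_\nu,\qquad D_\mu D_\mu\Phi=2\lambda(|\Phi|^2-1)\Phi. \tag{E}$$

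The gauge group $G=SU(2)\times U(1)$ acts on $\mathbb C^2$ in the standard way, and its Lie algebra $\mathfrak g$ carries the norm $|X+ib|^2=-g^{-2}\operatorname{tr}X^2+2g'^{-2}b^2$. A *field* $v=(A,\Phi)$ consists of a connection $D=d+A$, with curvature $F$, and a map $\Phi$ into $\mathbb C^2$. The current is defined by $\langle J_\nu,X\rangle=\operatorname{Re}\langle D_\nu\Phi,X\Phi\rangle$ for $X\in\mathfrak g$. Equations (E) are the Euler–Lagrange equations of the action with density

$$e(v)=\sum_{\mu<\nu}|F_{\mu\nu}|^2+|D\Phi|^2+\lambda(1-|\Phi|^2)^2 .$$

The constants $g,g',\lambda>0$ are arbitrary. For zero mixing angle one deletes the factor $U(1)$ throughout.

The vacua of the model are separated by an energy barrier, and crossing it changes baryon number. In pure Yang–Mills theory the crossing is described by the instanton [BPST], of action $S_0=8\pi^2/g^2$. The Higgs field makes the instanton shrink to a point, as discussed by 't Hooft [H] and Affleck [A]. On top of the barrier sits a static solution, the *sphaleron* of Manton [M] and Klinkhamer and Manton [KM]. For zero mixing angle it is spherically symmetric, and its existence was proved by Burzlaff [Bu]. For the physical angle it was computed in [KKB].

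Khlebnikov, Rubakov and Tinyakov [KRT] proposed that tunnelling at intermediate energies is governed by *periodic instantons*. These are solutions of (E) which oscillate between two turning points on opposite sides of the barrier. They gave formal approximations at low energy and near the sphaleron. Spherically symmetric periodic instantons were later computed numerically, at zero mixing angle, by Frost and Yaffe [FY] and by Bonini et al. [B+]. To our knowledge their existence has not been proved, at any energy or mixing angle. The problem is critical for the Sobolev embedding, and the solutions sought are saddle points of the action at fixed period.

To state the result, write $z=(x,t)\in\mathbb R^3\times\mathbb R$ and give $t$ the index $0$. For a field $u$ on $\mathbb R^3$ let $V(u)=\int_{\mathbb R^3}e(u)\,dx$. For a field $v$ on $\mathbb R^4$ put

$$V_v(t)=V(v(\cdot,t)),\qquad K_v(t)=\int_{\mathbb R^3}\Big(\sum_j|F_{0j}|^2+|D_0\Phi|^2\Big)dx .$$

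In the temporal gauge $A_0=0$ we have $K_v=\|\partial_tv\|_2^2$. Thus (E) describes a motion in the potential $-V$, with conserved *energy* $V_v-K_v$.

We call a field *odd* if $A_\mu(-z)=-A_\mu(z)$ and $\Phi(-z)=-\Phi(z)$, and likewise on $\mathbb R^3$. The known sphalerons are odd; for the link between parity and Chern–Simons number $1/2$ see [AJN]. Set

$$E_*=\inf\{V(u):u\in H^1_{loc}(\mathbb R^3)\text{ odd}\}.$$

Let $E_0\in[0,\infty]$ be the infimum of $V$ over the smooth static solutions with $0<V<\infty$ which are *stable*, meaning that the second variation of $V$ is nonnegative on compactly supported variations. Finally, let

$$\varphi_E(v)=\int_{\mathbb R}\big(K_v+(V_v-E)^+\big)dt,\qquad m(E)=\inf\{\varphi_E(v):v\text{ smooth and odd}\}.$$

**Theorem 1.1.** *We have $0<E_*<\infty$ and $E_0>0$. For every $E\in(0,E_*)$ there are a smooth odd solution $v$ of (E) on $\mathbb R^4$, in temporal gauge, and $\tau\in(0,\infty]$ such that:*

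*i) $V_v(t)=K_v(t)+E$ for all $t$, $V_v(0)\ge E_*$, and $V_v>E$ on $(-\tau,\tau)$;*

*ii) $\int_{-\tau}^{\tau}(K_v+V_v-E)\,dt=m(E)<S_0$;*

*iii) if $\tau<\infty$, then $v$ is symmetric about $t=\tau$ and $t=-\tau$, hence $4\tau$-periodic, and $K_v(\pm\tau)=0$, $V_v(\pm\tau)=E$.*

*Moreover:*

*iv) $\tau<\infty$ for every $E<\min\{E_0,E_*\}$, and for almost every $E\in(0,E_*)$;*

*v) $m(E)\to S_0$ as $E\to0$, and $m(E)\le S_0-cE^{4/3}$ for small $E$ and some $c>0$.*

When $\tau<\infty$, the solution leaves a turning point of energy $E$, crosses the barrier at $t=0$, stops at the mirror image of the first turning point, and returns. The exponent $4/3$ in v) is the one predicted in [KRT].

Two points are left open. First, the model is expected to have no stable static solutions, in which case $E_0=\infty$ and iv) covers every energy. We do not prove this, so a null set of energies in $[E_0,E_*)$ could have $\tau=\infty$. Second, $E_*$ is attained by a static solution (Proposition 2.1), but we do not prove that this solution is the one of [KM, KKB].

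The method is the energy constrained principle of Alessio and Montecchiari [AM], developed for nonlinear Schrödinger equations. One prescribes the energy, minimizes the renormalized action over the times at which the potential exceeds that energy, and continues the minimizer by reflection.

In [AM] the two components of the sublevel set are at positive $L^2$ distance. Here neighbouring vacua are at distance zero, because large gauge transformations can be concentrated. We force the crossing by oddness instead, and show that oddness can be lost in a weak limit only at the price $S_0$ of an instanton. We also replace the constraint $V\ge E$ by the positive part in $\varphi_E$, so that the condition at the turning points follows from a variation across them.

The passage to the limit follows Sedlacek [Se]. Finite symmetry groups were used to find non-minimal Yang–Mills fields by Wang [Wa]. The statement for almost every $E$ uses Struwe's monotonicity argument [St].

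Section 2 treats the potential $V$. Section 3 contains the minimization and the proof of Theorem 1.1.

**Remark 1.1.** Gauge transformations act by $kv=(kAk^{-1}-dk\,k^{-1},k\Phi)$. We denote by $\mathcal W$ the class of fields in dimension four with $A\in L^4_{loc}$, $dA\in L^2_{loc}$ and $\Phi\in H^1_{loc}$. This class, and the notion of weak solution in it, are invariant under $W^{1,4}_{loc}$ gauge transformations. We use the following known results.

- **(U1)** [U] There is $\varepsilon_0>0$ such that a smooth connection on a ball $U\subset\mathbb R^4$ with $\int_U|F|^2<\varepsilon_0$ is $H^2$-gauge equivalent to one with $d^*A=0$ and $\|A\|_{H^1}\le C_U\|F\|_2$.
- **(U2)** [U, We] On a closed three-manifold or on $\mathbb R^3$, consider $H^1_{loc}$ connections on a fixed bundle with curvatures bounded in $L^2$. After $H^2_{loc}$ gauge transformations, a subsequence converges weakly in $H^1_{loc}$.
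- **(U3)** [U, P] An $H^1$ weak solution of (E) with $d^*A=0$ is smooth. Solutions with small action on a small ball satisfy uniform interior $C^j$ bounds in the gauge (U1).
- **(U4)** [P] A smooth solution of finite action on a punctured ball of $\mathbb R^4$ is gauge equivalent to one which extends smoothly to the ball.

By mollification, (U1) extends to $\mathcal W$ with gauge transformations in $W^{1,4}$. Hence a weak solution in $\mathcal W$ is locally gauge equivalent to a smooth one.

Let $\iota(z)=-z$. A field has *parity* $\sigma\in\{\pm1\}\times\{\pm1\}\subset G$ if $\iota^*v=\sigma v$. Odd fields are those of parity $\sigma_0=(-1,1)$.

## 2. The potential functional

### 2.1. Odd static fields

**Lemma 2.1.** *Let $u_n\in H^1_{loc}(\mathbb R^3)$ satisfy $V(u_n)\le C$ and $\|\iota^*u_n-\sigma_0u_n\|_2\to0$. Along a subsequence there are gauge transformations $k_n\in H^2_{loc}$ and a field $u$, of some parity $\sigma$, such that*

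$$k_nu_n\rightharpoonup u\ \text{ in }H^1_{loc},\qquad h_n:=(k_n\circ\iota)\,\sigma_0\,k_n^{-1}\to\sigma\ \text{ in }L^2_{loc},$$

*and $V(u)\le\liminf V(u_n)$. If the $u_n$ are odd, then $\sigma=\sigma_0$.*

**Proof.** Take $k_n$ from (U2) and write $k_nu_n=(A_n,\Phi_n)$. The potential term bounds $\Phi_n$ in $L^4_{loc}$, so $d\Phi_n=D\Phi_n-A_n\Phi_n$ is bounded in $L^2_{loc}$. This gives the weak limit $u=(A,\Phi)$ and the inequality for $V$.

We have $\|\iota^*(k_nu_n)-h_n(k_nu_n)\|_2\to0$, and in particular

$$dh_n=h_nA_n-(\iota^*A_n)h_n+o(1)\quad\text{in }L^2. \tag{2.1}$$

So $h_n$ converges weakly in $H^1_{loc}$ to a map $h$ with $\iota^*u=hu$ and $h(-x)h(x)=1$. The limit of (2.1) gives $h\in H^2_{loc}\subset C^0$. Put $\sigma=h(0)$. Then $\sigma^2=1$, so $\sigma\in\{\pm1\}^2$.

Since $\mathbb R^3$ retracts equivariantly to the origin, there is a continuous $k$ with $(k\circ\iota)hk^{-1}=\sigma$. We can take $k\in H^2_{loc}$: approximate it uniformly by a smooth map, and multiply on the left by the square root of $\sigma(k\circ\iota)hk^{-1}$, which is then close to $1$. Replace $k_n$ by $kk_n$.

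If the $u_n$ are odd, (2.1) has no error term. Then $h_n$ is bounded in $H^2_{loc}$ and converges locally uniformly, so $\sigma=\lim h_n(0)=\sigma_0$. ∎

**Proposition 2.1.** *$E_*$ is finite, positive, and attained by a static solution of (E).*

**Proof.** The slice $t=0$ of the field in Lemma 3.2 below shows that $E_*<\infty$. Lemma 2.1 gives an odd minimizer $u$. The first variation at $u$ in any direction equals that in the direction of its odd part, so $u$ is a weak solution.

If $V(u)=0$, then $|\Phi|=1$ and $d\Phi=-A\Phi\in L^6_{loc}$. Thus $\Phi$ is continuous, odd and of modulus one, which is impossible at the origin. ∎

### 2.2. Solutions close to a vacuum

**Lemma 2.2.** *There is $\varepsilon_1>0$ with the following property. Let $v$ be a smooth solution on $\{t>T\}$, with uniformly bounded action on slabs of unit thickness, such that $|F|+|1-|\Phi|^2|\le\varepsilon_1$. Then the action on $\mathbb R^3\times(t,t+1)$ tends to $0$ as $t\to\infty$.*

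**Proof.** Put $\Psi=D\Phi$. By (E),

$$D_\mu D_\mu\Psi_\nu=2\lambda D_\nu\big((|\Phi|^2-1)\Phi\big)+2F_{\mu\nu}\Psi_\mu+J_\nu\Phi ,$$

and therefore

$$\tfrac12\Delta|\Psi|^2\ge|D\Psi|^2+|J|^2+4\lambda\sum_\nu(\operatorname{Re}\langle\Phi,\Psi_\nu\rangle)^2-C\varepsilon_1|\Psi|^2 .$$

Since $\Phi$ and $\mathfrak{su}(2)\Phi$ span $\mathbb C^2$ over $\mathbb R$, the right side is at least $|D\Psi|^2+c|\Psi|^2$ when $\varepsilon_1$ is small. So $y(t)=\int|\Psi|^2dx$ satisfies $y''\ge2cy+2\int|D\Psi|^2dx$ in distributions.

As $y$ has bounded averages, it decays exponentially, and so does the integral of $|D\Psi|^2$ over unit slabs. The Higgs equation and the identity $[D_\mu,D_\nu]\Phi=F_{\mu\nu}\Phi$ give

$$|1-|\Phi|^2|+|F\Phi|\le C|D\Psi| .$$

It remains to treat the photon field $f=\langle F,\xi(\Phi)\rangle$. Here $\xi(\Phi)$ is the unit generator of the stabilizer of $\Phi$ with positive $U(1)$ component, so that $|F|\le|f|+C|F\Phi|$. Since $|D\xi(\Phi)|\le C|\Psi|$, equation (E) and the Bianchi identity give $|df|+|d^*f|\le C|\Psi|$.

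The sum and the difference $w_\pm$ of the magnetic and electric parts of $f$ thus satisfy

$$\partial_tw_\pm=\pm\operatorname{curl}w_\pm+r_\pm,\qquad \operatorname{div}w_\pm=r'_\pm ,$$

where $r_\pm,r'_\pm$ decay exponentially in $L^2(\mathbb R^3)$. Take the Fourier transform in $x$, with dual variable $p$. The symbol of $\pm\operatorname{curl}$ has eigenvalues $-|p|$, $|p|$ and $0$.

- The first component tends to $0$ in $L^2$, by Duhamel's formula and dominated convergence.
- The second is bounded on average, so it equals $-\int_t^\infty e^{|p|(t-s)}\hat r(s)\,ds$, where $\hat r$ is the corresponding component of the source. It also tends to $0$.
- The third converges in $L^2$, and its limit vanishes by the divergence equation.

Hence $\|f(\cdot,t)\|_2\to0$. ∎

**Corollary 2.1.** $E_0>0$.

**Proof.** By (U3), a static solution with sufficiently small $V$ satisfies the pointwise hypothesis of Lemma 2.2. Being static, it then has $V=0$. ∎

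## 3. Solutions on $\mathbb R^4$

### 3.1. The variational setting

Let $\mathcal X$ be the set of odd fields of class $\mathcal W$ on $\mathbb R^4$. For $v\in\mathcal X$ the functions $K_v$ and $V_v$ are even. If $v$ is also smooth, then $V_v$ is lower semicontinuous by Fatou's lemma, and $V_v(0)\ge E_*$. Passing to the temporal gauge from the slice $t=0$ preserves oddness. The function $m$ is nonincreasing.

**Lemma 3.1.** *Let $E\ge0$.*

*i) $\varphi_E(v)\ge m(E)$ for every $v\in\mathcal X$.*

*ii) If $v$ is smooth and odd, $t_0>0$ and $V_v(t_0)\le E$, then $\int_{-t_0}^{t_0}\big(K_v+(V_v-E)^+\big)dt\ge m(E)$.*

**Proof.** i) On bounded sets, the densities of $K$ and $V$ depend continuously in $L^1$ on $(A,dA,\Phi)\in L^4\times L^2\times H^1$. Use a partition of unity subordinate to annuli, mollify each piece at a sufficiently small scale, and take the odd part. This gives smooth odd fields whose densities are arbitrarily close to those of $v$ in $L^1(\mathbb R^4)$.

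ii) Put $v$ in temporal gauge and extend it from $|t|\le t_0$, constantly in $t$, to $\mathbb R^4$. The extension is locally Lipschitz and odd, and the integrand vanishes for $|t|>t_0$. Apply i). ∎

**Lemma 3.2.** *There is $c>0$ such that $m(E)\le S_0-cE^{4/3}$ for small $E>0$. In particular $m(E)<S_0$ for all $E>0$.*

**Proof.** Identify $\mathbb R^4$ with the quaternions, so that $q=z/|z|\in SU(2)$. For $\rho>0$ let $\beta=|z|^2/(|z|^2+\rho^2)$ and take

$$A=-\beta\,dq\,q^{-1},\qquad \Phi=\sqrt\beta\,q\,e_1 ,\qquad e_1=(1,0)\in\mathbb C^2 .$$

This field is smooth and odd, and $A$ is the instanton of size $\rho$. One computes

$$|F|^2=\frac{48\rho^4}{g^2(|z|^2+\rho^2)^4},\qquad|D\Phi|^2=\frac{4\rho^4}{(|z|^2+\rho^2)^3},\qquad1-|\Phi|^2=\frac{\rho^2}{|z|^2+\rho^2},$$

and half of $|F|^2$ is magnetic. For $\rho\le1$ the action on $|t|<1$ is at most $S_0+C\rho^2$, and

$$V_v(1)\le C\rho^4,\qquad V_v(t)\ge c_1\rho^4(t^2+\rho^2)^{-5/2}.$$

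Take $\rho=\kappa E^{2/3}$ with $\kappa>0$ fixed. For small $E$ we have $V_v(1)\le E$, and $V_v\ge E$ for $|t|\le c_2\kappa^{4/5}E^{1/3}$. By Lemma 3.1 ii),

$$m(E)\le S_0+C\rho^2-\int_{-1}^1\min\{V_v,E\}\,dt\le S_0+(C\kappa^2-2c_2\kappa^{4/5})E^{4/3}.$$

Now choose $\kappa$ small. ∎

### 3.2. Estimates near the origin

A field of parity $\sigma$ descends to a bundle $P_\sigma$ over $(\mathbb R^4\setminus\{0\})/\iota$, obtained by identifying $(z,p)$ with $(-z,\sigma p)$.

A *patched field* consists of a cover by balls $U_i$, fields $v_i\in\mathcal W(U_i)$, and a cocycle of maps $k_{ij}\in W^{1,4}$ with $v_i=k_{ij}v_j$. A sequence *converges modulo gauge* to a patched field if, in suitable $H^1$ trivializations over the $U_i$, its local fields and transition maps converge in $L^2$ to $v_i$ and $k_{ij}$.

The next lemma shows that a change of parity in the limit costs an instanton.

**Lemma 3.3.** *Let $B\subset\mathbb R^4$ be a ball centred at $0$ and let $\Sigma\ni0$ be a finite symmetric set. Let $v_n$ be smooth and odd, and let $v\in H^1(B)$ have parity $\sigma$. Suppose that $v_n$, on $P_{\sigma_0}$, converges modulo gauge to $v$, on $P_\sigma$, over $(B\setminus\Sigma)/\iota$. If $\limsup\int_B|F_n|^2<S_0$, then $\sigma=\sigma_0$.*

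**Proof.** Write $\sigma=(s_1,s_2)$ and $Y=\partial B_\rho/\iota\cong\mathbb{RP}^3$. By Fubini's theorem and Fatou's lemma, for almost every small $\rho$ the following hold along a subsequence: the curvatures are bounded in $L^2(Y)$, the local data converge in $L^2$ on $Y$, and $v|_Y\in H^1$.

By (U2), after gauge transformations $A_n|_Y$ converges weakly in $H^1$ to a connection $A'$ on $P_{\sigma_0}|_Y$. The local maps which compare the two systems of trivializations have differentials bounded in $L^2$, because both systems of potentials are bounded in $L^2$. Their limits intertwine $A'$ and $A|_Y$, so they lie in $H^2\subset C^0$. They are compatible with the transition maps. Hence

$$(P_{\sigma_0}|_Y,A')\cong(P_\sigma|_Y,A|_Y). \tag{3.1}$$

The $U(1)$ factor of $P_\sigma|_Y$ is trivial only if $s_2=1$, since there is no odd continuous map $S^3\to S^1$. So $s_2=1$.

Suppose that $s_1=1$. For the $SU(2)$ part $W$ of a connection put

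$$Q(W)=\frac1{8\pi^2}\int_{B_\rho}\operatorname{tr}F_W\wedge F_W,\qquad\text{so that}\qquad|Q(W)|\le S_0^{-1}\int_{B_\rho}|F|^2 .$$

The Chern–Simons invariant $cs\in\mathbb R/\mathbb Z$ on $Y$ is gauge invariant and weakly continuous in $H^1$. Since $s_1=1$, Stokes' theorem gives $cs(W|_Y)=Q(W)/2$. The $SU(2)$ factor of $P_{\sigma_0}|_Y$ is trivialized by the odd map $q=z/|z|$, which has degree one. Therefore $cs(W_n|_Y)=(Q(W_n)+1)/2$.

By (3.1), the distance of $Q(W_n)-Q(W)$ from the odd integers tends to $0$. But $\limsup|Q(W_n)|\le1-c$ with $c>0$ independent of $\rho$, while $Q(W)\to0$ as $\rho\to0$. This is a contradiction for small $\rho$. ∎

### 3.3. Minimizing sequences and their limit points

In this subsection we fix $E\in[0,E_*)$ such that

$$m^+:=\lim_{\delta\downarrow0}m(E+\delta)<S_0 .$$

By Lemma 3.2 this holds whenever $E>0$. Note that $m^+\le m(E)$.

Choose $E_n\downarrow E$ with $E_n>E$, and smooth odd fields $v_n$ in temporal gauge with $\varphi_{E_n}(v_n)\le m(E_n)+1/n$. Write $K_n,V_n$ for their kinetic and potential energies. Then $\varphi_{E_n}(v_n)\to m^+$, and

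$$\limsup_n\int_{|t|<T}e(v_n)\,dz\le m^++2TE\qquad\text{for all }T>0. \tag{3.2}$$

For small $\delta=1/j$ and large $n$, let $\tau_n^\delta>0$ be the first time at which $V_n\le E+\delta$. It is bounded in $n$, since $V_n-E_n\ge\delta/2$ before that time. Lemma 3.1 ii) at the level $E+\delta$ gives

$$\limsup_n\int_{|t|>\tau_n^\delta}\big(K_n+(V_n-E_n)^+\big)dt\le m^+-m(E+\delta), \tag{3.3}$$

and the right side tends to $0$ with $\delta$. Along a diagonal subsequence, $\tau_n^\delta\to\tau^\delta$ for each $\delta$. The numbers $\tau^\delta$ increase to some $\tau\in[0,\infty]$ as $\delta\downarrow0$.

**Lemma 3.4.** $\tau>0$.

**Proof.** Suppose that $\tau=0$. By (3.3) we can choose $\delta_n\to0$ so slowly that $t_n:=\tau_n^{\delta_n}\to0$ and $\int_{|t|>t_n}K_n\to0$. Then $\int_{-T}^T\sqrt{K_n}\,dt\to0$ for every $T$. So $u_n=v_n(\cdot,t_n)$ satisfies

$$\sup_{|t|\le T}\|v_n(\cdot,t)-u_n\|_2\to0 .$$

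Taking $t=-t_n$ shows that Lemma 2.1 applies to $u_n$. It gives a field $u$ of parity $\sigma$ with $V(u)\le E$.

Regard $u$ and $k_n$ as independent of $t$. Then $k_nv_n\to u$ and $h_n\to\sigma$ in $L^2_{loc}(\mathbb R^4)$. By (3.2), Lemma 3.3 applies on a small ball, so $u$ is odd. This contradicts $E<E_*$. ∎

We next pass to the limit. By (3.2) we may assume that the measures $|F_n|^2dz$ converge weakly. Let $\Sigma$ consist of the origin and the atoms of mass at least $\varepsilon_0$. This set is symmetric and locally finite.

Cover $(\mathbb R^4\setminus\Sigma)/\iota$ by countably many balls on which (U1) applies for large $n$, each of which lifts to a ball $U$ with $U\cap\iota U=\emptyset$. In these gauges the local fields are bounded in $H^1$ and the transition maps are bounded in $W^{1,4}$. So a subsequence converges modulo gauge, and weakly in these spaces, to a patched field $v$. We also view $v$ as a patched field on $\mathbb R^4\setminus\Sigma$, invariant under a lift of $\iota$.

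For every open set $I\subset\mathbb R$ we have

$$\int_I\big(K_v+(V_v-E)^+\big)dt\le\liminf_n\int_I\big(K_n+(V_n-E_n)^+\big)dt. \tag{3.4}$$

Indeed, let $\chi$ be the characteristic function of $\{V_v>E\}\cap(-T,T)$. The functional $\int_I(K+\chi V)\,dt$ is weakly lower semicontinuous, and $\chi\,(V_n-E_n)\le(V_n-E_n)^+$. Now let $T\to\infty$.

From (3.3) and (3.4),

$$K_v=0\quad\text{and}\quad V_v\le E\qquad\text{for almost every }|t|>\tau. \tag{3.5}$$

The next lemma contains both the equation and the natural boundary condition at the turning times.

**Lemma 3.5.** *Let $U$ be one of the lifted balls, and let $h$ be a Lipschitz variation with compact support in $U$, not necessarily vanishing on $t=\pm\tau$. Then*

$$\int_{U\cap\{|t|<\tau\}}de(v)[h]\,dz=0 .$$

**Proof.** Suppose first that $\tau<\infty$. Let $\zeta(t)\in[0,1]$ be smooth, equal to $1$ for $|t|\le\tau$ and to $0$ for $|t|\ge\tau+\varepsilon$. Add $s\zeta h$ to $v_n$ in the chosen gauge over $U$, and make the corresponding odd change over $\iota U$. The result belongs to $\mathcal X$.

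The functions $K_n$ and $V_n$ change by $s\kappa_n(t)$ and $s\ell_n(t)$, up to remainders of $L^1$ norm at most $C_\varepsilon s^2$. The first variation densities are sums of products of an $L^2$-bounded factor and an $L^4$-bounded factor, and the latter converges strongly in $L^2$. Hence $\kappa_n$ and $\ell_n$ converge weakly in $L^{4/3}(\mathbb R)$ to the corresponding quantities $\kappa,\ell$ for $v$. The bound on $\|\ell_n\|_{4/3}$ does not depend on $\varepsilon$, because $V$ contains no time derivatives.

For real $a,b$ we have $(a+b)^+-a^+\le|b|$. If $a\ge\delta/2$, we also have $(a+b)^+-a^+\le b+C_\delta|b|^{4/3}$. Use the second inequality for $|t|<\tau_n^\delta$ and the first elsewhere. Lemma 3.1 i) then gives, for $|s|\le1$,

$$-\frac1n\le s\int_{\mathbb R}\kappa_n+s\int_{|t|<\tau_n^\delta}\ell_n+C|s|\,(\tau+\varepsilon-\tau_n^\delta)^{1/4}+C_{\delta,\varepsilon}|s|^{4/3}.$$

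Let $n\to\infty$, divide by $|s|$, let $s\to0^\pm$, and then let $\delta\to0$. By (3.5), $\kappa=0$ for $|t|>\tau$. We obtain

$$\Big|\int_{|t|<\tau}(\kappa+\ell)\,dt\Big|\le C\varepsilon^{1/4}.$$

The integral on the left is twice the one in the statement, and $\varepsilon$ is arbitrary.

If $\tau=\infty$, take $\zeta=1$ and $\delta$ so small that $h$ is supported in $|t|<\tau^\delta$. The same argument applies, without the third term on the right. ∎

**Proposition 3.1.** *There is a smooth odd solution $\bar v$ of (E), in temporal gauge, which satisfies i)–iii) of Theorem 1.1. The field $\hat v$ which equals $\bar v$ for $|t|\le\tau$ and is constant in $t$ outside minimizes $\varphi_E$ on $\mathcal X$.*

**Proof.** *Step 1: reflection and regularity.* If $\tau<\infty$, let $\theta$ be the odd $4\tau$-periodic function which equals $t$ on $[-\tau,\tau]$ and is symmetric about $t=\tau$. If $\tau=\infty$, let $\theta(t)=t$. Let $\bar v$ be the pull-back of $v$ by $(x,t)\mapsto(x,\theta(t))$.

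Tangential components match across the folds, so $\bar v$ is a patched field on the complement of a locally finite set. Lemma 3.5, applied on each side of a fold, shows that it is a weak solution. By Remark 1.1 it is smooth in suitable local gauges, and the transition maps between smooth connections are smooth. Its action is finite on bounded time intervals, so by (U4) it extends to a smooth solution on $\mathbb R^4$.

The lift of $\iota$ preserves the connection. It is therefore smooth and extends across the removed points. In the radial gauge centred at $0$ it is a constant $\sigma$ with $\sigma^2=1$. By Lemma 3.4, $\bar v$ is gauge equivalent to $v$ near the origin. Then (3.2) and Lemma 3.3 give $\sigma=\sigma_0$, so $\bar v$ is odd.

Put $\bar v$ in temporal gauge. If $\tau<\infty$, the reflections about $t=\pm\tau$ lift to symmetries which are the identity over their fixed hyperplanes. In temporal gauge this means $\bar v(x,\pm2\tau-t)=\bar v(x,t)$. In particular $K_{\bar v}(\pm\tau)=0$.

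*Step 2: if $\tau<\infty$, then $V_{\bar v}(\tau)\le E$.* Near a point of $\{t=\tau\}\setminus\Sigma$, choose a gauge in which $v\in\mathcal W$ and $v=\bar v$ for $t<\tau$. The identities

$$dF=-[A\wedge F],\qquad d(D\Phi)=F\Phi-A\wedge D\Phi$$

have right sides in $L^{4/3}_{loc}$. So the spatial components of $F$ and $D\Phi$ are continuous in $t$ with values in distributions. Also $\Phi$ is continuous in $t$ with values in $L^2_{loc}$.

Choose $t_j\downarrow\tau$ with $V_v(t_j)\le E$, using (3.5). Apply lower semicontinuity on disjoint small balls which cover almost all of $\mathbb R^3$, and sum. This gives $V_{\bar v}(\tau)\le E$.

*Step 3: minimality.* We have $\hat v\in\mathcal X$. By Lemma 3.1 i), Step 2 and (3.4),

$$m(E)\le\varphi_E(\hat v)\le m^+\le m(E).$$

So $\hat v$ is a minimizer.

Suppose that $V_{\bar v}(t_0)\le E$ for some $t_0\in(0,\tau)$, and choose $\delta$ with $\tau^\delta>t_0$. Since $V_n-E_n\ge\delta/2$ for $|t|<\tau_n^\delta$, (3.4) gives

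$$\int_{-t_0}^{t_0}\big(K_{\bar v}+(V_{\bar v}-E)^+\big)dt\le m^+-\delta(\tau^\delta-t_0)<m(E).$$

This contradicts Lemma 3.1 ii). Since also $V_{\bar v}(0)\ge E_*$, we have $V_{\bar v}>E$ on $(-\tau,\tau)$, and ii) follows.

*Step 4: the energy.* For a smooth solution, the time derivative of the density of $V-K$ is the spatial divergence of a vector field bounded by $Ce(\bar v)$. Integrate this identity against cut-off functions $\eta(x/R)$ and let $R\to\infty$. We find a constant $E'$ such that $V_{\bar v}(t)=K_{\bar v}(t)+E'$ for every $t$.

Fix $t_0\in(0,\tau)$ and stretch the time interval $(-t_0,t_0)$ of $\hat v$ by a factor $s>0$. By minimality,

$$(s^{-1}-1)\int_{-t_0}^{t_0}K_{\bar v}\,dt+(s-1)\int_{-t_0}^{t_0}(V_{\bar v}-E)\,dt\ge0 .$$

Differentiating at $s=1$ shows that the two integrals are equal. Hence $E'=E$, which completes i) and iii). ∎

### 3.4. The periodic solutions

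Let $E\in(0,E_*)$, and let $\bar v$, $\hat v$ and $\tau$ be as above.

**Lemma 3.6.** *If $m$ is differentiable at $E$, then $\tau<\infty$.*

**Proof.** For $\delta>0$,

$$m(E+\delta)\le\varphi_{E+\delta}(\hat v)=m(E)-\int_{-\tau}^\tau\min\{V_{\bar v}-E,\delta\}\,dt .$$

Divide by $\delta$ and let $\delta\to0$. Since $V_{\bar v}>E$ on $(-\tau,\tau)$, Fatou's lemma gives $2\tau\le-m'(E)$. ∎

**Lemma 3.7.** *If $E<E_0$, then $\tau<\infty$.*

**Proof.** Suppose that $\tau=\infty$. The function $V_{\bar v}-E$ is positive and lower semicontinuous, so it has a positive lower bound on compact intervals. For small smooth odd perturbations with compact support in $\{t\ne0\}$, the change in $\varphi_E$ therefore equals the change in the action. Thus the second variation of the action at $\bar v$ is nonnegative on variations compactly supported in $\{t>0\}$.

Take any points $z_j=(x_j,t_j)$ with $t_j\to\infty$. Since $\int_{\mathbb R}K_{\bar v}<\infty$ and $V_{\bar v}=K_{\bar v}+E$, the action on the slab $|t-t_j|<r$ tends to $2rE$. By (U1) and (U3), a subsequence of $\bar v(\cdot+z_j)$ converges smoothly on compact sets, after gauge transformations, to a solution with $K=0$ and $V\le E$. In temporal gauge this limit is a static solution $u$.

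Nonnegativity of the second variation passes to the limit. Testing it with $\eta(t/R)h(x)$ and letting $R\to\infty$ shows that $u$ is stable. Since $E<E_0$, we get $V(u)=0$.

The points $z_j$ were arbitrary, so $|F|+|1-|\Phi|^2|\to0$ as $t\to\infty$, uniformly in $x$. By Lemma 2.2 the action on unit slabs tends to $0$. This contradicts $V_{\bar v}\ge E>0$. ∎

**Proof of Theorem 1.1.** The assertions about $E_*$ and $E_0$ are Proposition 2.1 and Corollary 2.1. Statements i)–iii) follow from Lemma 3.2 and Proposition 3.1. Statement iv) follows from Lemmas 3.6 and 3.7, because the monotone function $m$ is differentiable almost everywhere. The upper bound in v) is Lemma 3.2.

Finally, suppose that $\lim_{E\downarrow0}m(E)<S_0$. Then Proposition 3.1 applies with $E=0$, and $\hat v$ minimizes the total action $\varphi_0$ on $\mathcal X$. Pull $\hat v$ back by $z\mapsto z/s$ with $s<1$. The three terms of the action are multiplied by $1$, $s^2$ and $s^4$. The last term is positive, since $\Phi(0)=0$. So the action strictly decreases, a contradiction. ∎
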